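\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\J}{\mathcal J}
\newcommand{\I}{\mathcal I}
\newcommand{\Pn}{\mathcal P_n}
\newcommand{\Qn}{\mathcal Q_n}

\title{On the Optimal Control of Parabolic Free Boundary Problems:\\
Convergence of Finite Differences from One Energy Estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.} We consider the optimal control formulation of the one-phase
inverse Stefan problem in which the free boundary and the heat flux on the fixed boundary
are the controls. Abdulla ({\it Inverse Problems and Imaging} 10 (2016), 869--898) showed
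that its finite difference approximations converge with respect to functional and control.
We give a short self-contained proof of this theorem. It rests on a single discrete
inequality, for an energy that incorporates both boundary fluxes. The argument also shows
that the discrete states converge uniformly, and weakly in $W_2^{1,1}$, up to the free
boundary. It needs no differentiability of the diffusion coefficient in the space variable.

\section{Description of Main Results}

\subsection{Introduction and Motivation}

Given a curve $x=s(t)$ with $s(0)=s_0$ and a flux $g(t)$, let $u$ solve the Neumann problem
\begin{align}
&(au_x)_x+bu_x+cu-u_t=f \quad\text{in } \Omega=\{(x,t):0<x<s(t),\ 0<t<T\},\label{pde}\\
&u(x,0)=\phi(x),\quad 0\le x\le s_0,\\
&au_x=g \ \text{ on } x=0,\qquad au_x+\gamma s'=\chi \ \text{ on } x=s(t).\label{bc}
\end{align}
The inverse Stefan problem asks for $s$ and $g$ such that $u$ also reproduces a measured
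temperature $\nu(t)$ on $x=0$ and the phase transition temperature $\mu(t)$ on $x=s(t)$.
It is ill posed. Its history, including the work of Cannon, Budak and Vasil'eva, and
Vasil'ev, is reviewed in \cite{A2,Gol}.

Abdulla \cite{A1} proposed to treat the pair $(s,g)$ as a control and to minimize the misfit
in both temperatures. He proved that an optimal control exists and that the method of lines
converges. The main theorem of \cite{A2} is the convergence of the fully discrete problems.
Its proof starts from an energy estimate in $L_\infty(L_2)\cap L_2(W_2^1)$, which uses $L_4$
traces and a subdivision of the time interval, and identifies the limit in that class. A
second estimate controls the time differences. There the boundary data are removed by an
auxiliary function in $W_2^{2,1}$, constructed from $W_2^{1/4}$ traces. The trace on the free
boundary is then reached through interior subdomains, and the conclusion follows from an
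approximation criterion of Vasil'ev \cite{Vas}. The extensions to unknown coefficients
\cite{AG} and to state constraints \cite{ACEG} rely on the same two estimates.

The goal of this paper is to prove the theorem, for the same scheme, from one estimate. We
extend the two boundary fluxes to a function $G\in W_2^{1,1}$, so that $au_x-G$ vanishes on
both lateral boundaries, and follow the energy $\int(au_x^2-2Gu_x)\,dx$ from one time level
to the next. On the grid, $G$ matches the prescribed flux only approximately, but the
dissipation of the implicit scheme absorbs the error. The result is a bound for the discrete
states in $W_2^{1,1}$ and in a H\"older norm on a fixed rectangle. After that, the
Arzel\`a--Ascoli theorem lets us pass to the limit in the scheme and in the cost at once.
The first energy estimate, the second notion of weak solution, the fractional spaces, the
$W_2^{2,1}$ theory, the interior subdomains and the approximation criterion all become
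unnecessary.

Several ingredients are borrowed. Testing with a time difference is classical \cite{Lad}.
Taking for this purpose the continuation of the discrete state by a constant is an idea of
\cite{A2}, and Lemmas \ref{L:state} and \ref{L:maps} are versions of lemmas in
\cite{A1,A2}, proved again here. Writing a boundary term as the integral of a divergence is
a standard device; a divergence-form source supported away from the boundary is treated by
summation in time in \cite{AG}. Tracking a time-dependent energy along implicit steps is
familiar from minimizing movements, see \cite{GS} for variable domains. The last step is the
usual argument of $\Gamma$-convergence \cite{DM}. No result of these works is assumed below.

\subsection{Notation of Sobolev Spaces}

Fix $T>0$ and $0<\delta\le s_0\le l$, and let $D=(0,l)\times(0,T)$. The space $W_2^k[0,T]$
has the norm $(\sum_{j\le k}\|w^{(j)}\|_{L_2}^2)^{1/2}$, and $W_2^{1,1}$ consists of the
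functions $u$ with $u,u_x,u_t\in L_2$. For functions of $x$ we write $\|\cdot\|$ for the norm
of $L_2[0,l]$ and $\|\cdot\|_H$ for the norm of $H=W_2^1[0,l]$. We use the elementary inequality
\begin{equation}\label{sup}
\max_{[0,r]}w^2\le\int_0^r\big(\delta^{-1}w^2+2|ww'|\big)\,dx,
\qquad w\in W_2^1[0,r],\quad r\ge\delta,
\end{equation}
and the embedding $W_2^{1,1}(D)\subset C([0,T];L_2[0,l])$. We also use that on a bounded
Lipschitz domain $C^1(\mathbb R^2)$ is dense in $W_2^{1,1}$, the trace operator is bounded
into $L_2$ of the boundary, and Green's formula holds \cite[Chapter 4]{EG}.

\subsection{Optimal Control Problem}

For $v=(s,g)$ put $\|v\|=\max(\|s\|_{W_2^2[0,T]},\|g\|_{W_2^1[0,T]})$. Given
$R,\beta_0,\beta_1>0$, \emph{Problem $I$} is to minimize
\[
\J(v)=\beta_0\|u(0,t)-\nu(t)\|_{L_2[0,T]}^2+\beta_1\|u(s(t),t)-\mu(t)\|_{L_2[0,T]}^2
\]
over the set
\[
V_R=\{v=(s,g):\ \delta\le s\le l,\ s(0)=s_0,\ s'(0)=0,\ \|v\|\le R\}.
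\]
Here $u=u(x,t;v)$ is the weak solution of \eqref{pde}--\eqref{bc} in the following sense.

\begin{definition}
Let $q(t)=\chi(s(t),t)-\gamma(s(t),t)s'(t)$. A \emph{weak solution} is a function
$u\in W_2^{1,1}(\Omega)$ such that $u(\cdot,0)=\phi$ and, for all $\Phi\in W_2^{1,1}(\Omega)$,
\begin{equation}\label{weak}
\iint_\Omega\big[au_x\Phi_x+(u_t-bu_x-cu+f)\Phi\big]\,dx\,dt
=\int_0^T\big[q(t)\Phi(s(t),t)-g(t)\Phi(0,t)\big]\,dt.
\end{equation}
\end{definition}

Its uniqueness and existence are proved in Lemma \ref{L:unique} and Corollary \ref{C:exist}.

\subsection{Discrete Optimal Control Problem}

Let $\tau=T/n$ and $t_k=k\tau$. A discrete control $[v]_n=([s]_n,[g]_n)$ consists of vectors
$(s_0,\dots,s_n)$ and $(g_0,\dots,g_n)$, where $s_0$ is the given initial position. Set
$s_{-1}=s_0$, $s_{\bar t,k}=(s_k-s_{k-1})/\tau$ and
$s_{\bar tt,k}=(s_{k+1}-2s_k+s_{k-1})/\tau^2$, and define $g_{\bar t,k}$ likewise. Put
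\begin{gather*}
\|[v]_n\|^2=\max\Big(\tau\sum_{k=0}^{n-1}\big(s_k^2+s_{\bar t,k+1}^2+s_{\bar tt,k}^2\big),\
\tau\sum_{k=0}^{n-1}\big(g_k^2+g_{\bar t,k+1}^2\big)\Big),\\
V_R^n=\{[v]_n:\ \delta\le s_k\le l,\ \|[v]_n\|\le R\}.
\end{gather*}
The map $\Qn$ samples a control at the times $t_k$. In the other direction,
$\Pn([v]_n)=(s^n,g^n)$, where $g^n$ is the piecewise linear interpolant of the $g_k$ and
\[
s^n(t)=\frac1\tau\int_{t-\tau}^t\tilde s(r)\,dr,
\]
with $\tilde s$ the piecewise linear interpolant of $s_{-1},\dots,s_n$. This $s^n$ is the
quadratic spline of \cite{A2}. We write $[v]_n\to v$ when $\Pn([v]_n)\to v$ uniformly on $[0,T]$.

To each discrete control attach any grid $0=x_0<\dots<x_N=l$ such that
\begin{equation}\label{grid}
s_0,\dots,s_n\ \text{are nodes},\qquad x_{i+1}-x_i\le\kappa\sqrt\tau,
\end{equation}
where $\kappa$ is fixed. The grids of \cite{A2} are of this kind. Their steps are
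$O(\sqrt\tau)$ outside $[\min s_k,\max s_k]$, and inside this interval they are at most
$\max|s_k-s_{k-1}|$, which is $O(\tau)$ by \eqref{lip} below.

Let $S$ be the space of continuous functions on $[0,l]$ that are linear on each cell. For a
continuous function $w$, let $\bar w$ be the step function equal to $w(x_i)$ on
$[x_i,x_{i+1})$. Let
\[
q^n(t)=\chi(s^n(t),t)-\gamma(s^n(t),t)(s^n)'(t).
\]
For $y=a,b,c,f,\mu,\nu,g^n,q^n$ and $k\ge1$, denote by
$y_k=\tau^{-1}\int_{t_{k-1}}^{t_k}y\,dt$ the Steklov average.

\begin{definition}\label{D:state}
The \emph{discrete state vector} of $[v]_n$ is the sequence $U_0,\dots,U_n\in H$ with the
following properties.
\begin{itemize}
\item[(a)] On $[0,s_k]$ the function $U_k$ is linear on each cell, and $U_0(x_i)=\phi(x_i)$
for $x_i\le s_0$.
\item[(b)] For $k=1,\dots,n$ and all $\eta\in S$,
\begin{equation}\label{scheme}
\int_0^{s_k}\Big[a_kU_k'\eta'+\Big(\frac{\bar U_k-\bar U_{k-1}}{\tau}-b_kU_k'-c_k\bar U_k+f_k\Big)
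\bar\eta\Big]dx=q^n_k\,\eta(s_k)-g^n_k\,\eta(0).
\end{equation}
\item[(c)] $U_k=U_k\circ\pi_k$ on $[0,l]$, where $\pi_k(x)=\operatorname{dist}(x,2s_k\mathbb Z)$.
\end{itemize}
\end{definition}

This is the scheme of \cite{A2}, where $U_k$ is denoted by $\hat u(\cdot\,;k)$. Indeed,
integrating \eqref{scheme} cell by cell gives the summation identity of that paper for the
values $u_i(k)=U_k(x_i)$, and (c) is its continuation by repeated reflection.
\emph{Problem $I_n$} is to minimize over $V_R^n$ the functional
\[
\I_n([v]_n)=\beta_0\tau\sum_{k=1}^n\big(U_k(0)-\nu_k\big)^2
+\beta_1\tau\sum_{k=1}^n\big(U_k(s_k)-\mu_k\big)^2 .
\]
Finally, for $t_{k-1}<t\le t_k$ put
\[
s^\tau(t)=s_k,\qquad u^\tau(\cdot,t)=U_k,\qquad
\hat u^\tau(\cdot,t)=U_{k-1}+\frac{t-t_{k-1}}{\tau}\,(U_k-U_{k-1}).
\]

\subsection{Formulation of the Main Result}

We assume throughout that
\begin{gather*}
a,b,c\in L_\infty(D),\qquad a\ge\alpha>0,\qquad
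\int_0^T\|a_t(\cdot,t)\|_{L_\infty[0,l]}\,dt<\infty,\\
f\in L_2(D),\qquad \phi\in W_2^1[0,s_0],\qquad \gamma,\chi\in W_2^{1,1}(D),\qquad
\mu,\nu\in L_2[0,T].
\end{gather*}
These are the hypotheses of \cite{A2} without the condition $a_x\in L_\infty(D)$. Let
$\J_*=\inf_{V_R}\J$, $\I_{n*}=\inf_{V_R^n}\I_n$ and $V_*=\{v\in V_R:\J(v)=\J_*\}$.

\begin{theorem}\label{T:exist}
If $V_R$ is nonempty, then so is $V_*$.
\end{theorem}

\begin{theorem}\label{T:main}
Let $V_R^n$ be nonempty for all large $n$. Then
\[
\lim_{n\to\infty}\I_{n*}=\J_* .
\]
Let $[v]_n\in V_R^n$ satisfy $\I_n([v]_n)\le\I_{n*}+\varepsilon_n$ with $\varepsilon_n\to0$.
Then every subsequence has a further subsequence along which, for some $v_*=(s_*,g_*)\in V_*$,
\begin{itemize}
\item[\rm(i)] $\Pn([v]_n)\to v_*$ weakly in $W_2^2[0,T]\times W_2^1[0,T]$ and strongly in
$C^1[0,T]\times C[0,T]$;
\item[\rm(ii)] $\hat u^\tau\to u(\cdot,\cdot\,;v_*)$ weakly in $W_2^{1,1}(\Omega_*)$ and
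uniformly on $\overline{\Omega}_*$, where $\Omega_*$ is the domain determined by $s_*$.
\end{itemize}
If $V_*$ is a single point, {\rm(i)} and {\rm(ii)} hold for the whole sequence.
\end{theorem}

Statement (i) includes the strong convergence in $W_2^1\times L_2$ asserted in \cite{A2}.
Statement (ii) includes the weak convergence asserted there on subdomains at a positive
distance from the free boundary.

\begin{remark}
Two points are implicit in \cite{A2}. First, the discrete problems must have admissible
controls. By Lemma \ref{L:maps} they do whenever $V_{R'}\ne\emptyset$ for some $R'<R$, for
instance when $R>s_0\sqrt T$. Second, convergence of the controls has to be understood along
subsequences, because the whole sequence may diverge. For example, let
$f,\phi,\gamma,\chi,\mu,\nu$ vanish, $\delta<l$ and $R>s_0\sqrt T$. There are two different
admissible controls $(s,0)$ of norm less than $R$. For large $n$ the samples of both lie in
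$V_R^n$ and have zero cost, and one can alternate between them.
\end{remark}

\section{Preliminary Results}

Lemmas \ref{L:state} and \ref{L:unique} concern the discrete and the continuous state.
Lemmas \ref{L:maps} and \ref{L:recover} relate the two control sets. From now on
$\|\cdot\|_k$ is the norm of $L_2[0,s_k]$. The letter $C$ denotes constants that depend only
on the data and on $\delta,l,T,R,\kappa$, and the same applies to the meaning of ``small $\tau$''.

\begin{lemma}\label{L:state}
For small $\tau$, each $[v]_n\in V_R^n$ has exactly one discrete state vector.
\end{lemma}

\begin{proof}
Given $U_{k-1}$, \eqref{scheme} is a square linear system for the nodal values of $U_k$ in
$[0,s_k]$. If $w$ solves the homogeneous system, the choice $\eta=w$ gives
\[
\alpha\|w'\|_k^2+\tau^{-1}\|\bar w\|_k^2\le C\big(\|w'\|_k+\|\bar w\|_k\big)\|\bar w\|_k .
\]
For small $\tau$ this forces $w'=\bar w=0$ on $(0,s_k)$, so $w=0$ on $[0,s_k]$.
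\end{proof}

\begin{lemma}\label{L:unique}
For each $v\in V_R$ there is at most one weak solution.
\end{lemma}

\begin{proof}
Let $w$ be the difference of two solutions and take $\Phi=e^{-\lambda t}w$, $\lambda>0$.
Since $w(\cdot,0)=0$, Green's formula gives
\[
2\iint_\Omega e^{-\lambda t}ww_t\,dx\,dt\ge\lambda\iint_\Omega e^{-\lambda t}w^2\,dx\,dt
-\int_0^Te^{-\lambda t}s'(t)\,w^2(s(t),t)\,dt .
\]
As $s'$ is bounded, \eqref{weak} and \eqref{sup} yield
\[
\iint_\Omega e^{-\lambda t}\big(2\alpha w_x^2+\lambda w^2\big)\,dx\,dt
\le C\iint_\Omega e^{-\lambda t}\big(|ww_x|+w^2\big)\,dx\,dt,
\]
with $C$ independent of $\lambda$. Taking $\lambda$ large gives $w=0$.
\end{proof}

\begin{lemma}\label{L:maps}
{\rm(a)} If $[v]_n\in V_R^n$, then $\Pn([v]_n)\in V_{R+C\tau}$ and, with $L=R\sqrt T$,
\begin{equation}\label{lip}
|(s^n)'|\le L,\qquad |s_k-s_{k-1}|\le L\tau,\qquad |s^n-s^\tau|\le2L\tau .
\end{equation}
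Every sequence $[v]_n\in V_R^n$ has a convergent subsequence. If $[v]_n\to v$, then $v\in V_R$
and $\Pn([v]_n)\to v$ weakly in $W_2^2\times W_2^1$ and strongly in $C^1\times C$.

{\rm(b)} If $v\in V_R$, then $\Qn(v)\to v$ and $\limsup_n\|\Qn(v)\|\le\|v\|$.
\end{lemma}

\begin{proof}
(a) The function $(s^n)'$ is piecewise linear and equals $s_{\bar t,k}$ at $t_k$; in
particular $(s^n)'(0)=0$. Hence
\[
\int_0^T|(s^n)''|^2dt=\tau\sum_{k=0}^{n-1}s_{\bar tt,k}^2,\qquad
\int_0^T|(s^n)'|^2dt\le\tau\sum_{k=1}^ns_{\bar t,k}^2,\qquad
\int_0^T|(g^n)'|^2dt=\tau\sum_{k=1}^ng_{\bar t,k}^2,
\]
the middle relation by convexity. The first relation gives the first two bounds in
\eqref{lip}. On $[t_{k-1},t_k]$ the value $s^n(t)$ is a convex combination of
$s_{k-2},s_{k-1},s_k$. This gives the third bound and $\delta\le s^n\le l$; also $s^n(0)=s_0$.
In $L_2[0,T]$ the functions $s^n,g^n$ are within $C\tau$ of the step functions equal to
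$s_{k-1},g_{k-1}$ on $(t_{k-1},t_k)$. Thus $\|\Pn([v]_n)\|\le R+C\tau$. The remaining claims
follow from weak compactness, weak lower semicontinuity of the norm, and the compact embedding
$W_2^1[0,T]\subset C[0,T]$.

(b) The convergence follows from the uniform continuity of $s$ and $g$. Continue $s$ by $s_0$
for $t<0$; it stays in $W_2^2$ because $s'(0)=0$. With $\psi_k(t)=(1-|t-t_k|/\tau)_+$ we have
$\tau s_{\bar tt,k}=\int\psi_ks''dt$, so $\tau s_{\bar tt,k}^2\le\int\psi_k|s''|^2dt$ by the
Cauchy--Schwarz inequality. Since $\sum_k\psi_k\le1$, the sum over $0\le k<n$ is at most
$\int_0^T|s''|^2dt$. Similarly, the sums of first differences are at most $\int_0^T|s'|^2dt$
and $\int_0^T|g'|^2dt$. The other two sums are Riemann sums for $\int_0^Ts^2dt$ and
$\int_0^Tg^2dt$.
\end{proof}

\begin{lemma}\label{L:recover}
If $V_R^n\ne\emptyset$ for all large $n$, then each $v=(s,g)\in V_R$ is the limit of a sequence
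$[v]_n\in V_R^n$.
\end{lemma}

\begin{proof}
By Lemma \ref{L:maps}(b), $\|\Qn(v)\|\le R+r_n$ with $0\le r_n\to0$. Suppose that $V_R$
contains a control $v^\circ$ with $\|v^\circ\|<R$. Then $\|\Qn(v^\circ)\|\le R-\rho$ for some
$\rho>0$ and all large $n$, and we take
\[
[v]_n=\frac{\rho\,\Qn(v)+r_n\,\Qn(v^\circ)}{\rho+r_n}\in V_R^n .
\]
Otherwise, since the flux $0$ is admissible, every admissible boundary has norm exactly $R$.
A convex subset of a sphere in a Hilbert space has at most one point, so $s$ is the only
admissible boundary. By Lemma \ref{L:maps}(a), the first components of any sequence of
elements of $V_R^n$ converge to $s$. Pair them with the samples of $Rg/(R+r_n)$.
\end{proof}

\section{Proofs of the Main Results}

\subsection{Energy Estimate and its Consequences}

Let $W_k(x)=U_k(\min(x,s_k))$ be the continuation of $U_k$ by a constant. It belongs to $S$
because $s_k$ is a node. Put
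\[
d_k=W_k-W_{k-1},\qquad N_k=\|d_k'\|_k^2+\tau^{-1}\|\bar d_k\|_k^2 .
\]
By \eqref{grid}, $\|d_k-\bar d_k\|_k\le\kappa\sqrt\tau\,\|d_k'\|_k$. Together with \eqref{sup}
this gives
\begin{equation}\label{diss}
\tau^{-1}\|d_k\|_k^2+d_k(s_k)^2\le CN_k .
\end{equation}

\begin{theorem}\label{T:energy}
For small $\tau$ and all $[v]_n\in V_R^n$,
\begin{equation}\label{energy}
\max_{0\le k\le n}\|W_k\|_H^2+\sum_{k=1}^nN_k\le C .
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1: the boundary fluxes.} With $\zeta(x)=\min(x/\delta,1)$, define on $D$
\[
G=(1-\zeta)\,g^n+\zeta\,\big(\chi-\gamma\,(s^n)'\big).
\]
Then $G(0,t)=g^n(t)$ and $G(s^n(t),t)=q^n(t)$. Moreover $\|G\|_{W_2^{1,1}(D)}\le C$ by
Lemma \ref{L:maps}(a); for the term containing $(s^n)''$, note that
$\|\gamma\,(s^n)''\|_{L_2(D)}\le R\max_t\|\gamma(\cdot,t)\|$. Let $G_k$ be the Steklov averages
of $G$. Then $\|G_k\|\le C$, $G_k(0)=g_k^n$ and, by \eqref{lip},
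\[
e_k:=q_k^n-G_k(s_k)=\frac1\tau\int_{t_{k-1}}^{t_k}\int_{s_k}^{s^n(t)}G_x\,dx\,dt
\qquad\text{satisfies}\qquad e_k^2\le2L\int_{t_{k-1}}^{t_k}\|G_x\|^2dt .
\]
We collect the data of the $k$th time step in the number
\[
\omega_k=\int_{t_{k-1}}^{t_k}\big(1+\|f\|^2+\|G\|_H^2\big)\,dt
+\|a_k-a_{k-1}\|_{L_\infty}+\|G_k-G_{k-1}\|,
\]
omitting the last two terms for $k=1$. Those terms are at most
$\int_{t_{k-2}}^{t_k}(\|a_t\|_{L_\infty}+\|G_t\|)\,dt$. Therefore
\begin{equation}\label{omega}
\sum_{k=1}^n\omega_k\le C,\qquad \tau\big(1+\|f_k\|^2+\|G_k\|_H^2\big)+e_k^2\le C\omega_k .
\end{equation}

\emph{Step 2: the scheme in terms of $W_k$.} On $(0,s_k)$ we have
\begin{equation}\label{rho}
\frac{\bar U_k-\bar U_{k-1}}{\tau}=\frac{\bar d_k}{\tau}+\rho_k,\qquad
\rho_k:=\frac{\bar W_{k-1}-\bar U_{k-1}}{\tau},\qquad \|\rho_k\|_k\le L\|W_{k-1}'\| .
\end{equation}
To check the bound, note that $\rho_k$ vanishes outside $[s_{k-1},s_k)$, which is empty or has
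length at most $L\tau$. At a node $x_i$ of this interval, $|\pi_{k-1}(x_i)-s_{k-1}|\le L\tau$,
and so
\[
\tau|\rho_k(x_i)|=\big|W_{k-1}(s_{k-1})-W_{k-1}(\pi_{k-1}(x_i))\big|
\le\sqrt{L\tau}\,\|W_{k-1}'\| .
\]
Put $F_k=\rho_k-b_kW_k'-c_k\bar W_k+f_k$. By \eqref{rho} and \eqref{omega},
\begin{equation}\label{F}
\tau\|F_k\|_k^2\le CB_k,\qquad B_k:=\omega_k+\tau\|W_k\|_H^2+\tau\|W_{k-1}\|_H^2 .
\end{equation}
The right side of \eqref{scheme} equals $\int_0^{s_k}(G_k\eta)'dx+e_k\eta(s_k)$. Hence the
scheme reads
\begin{equation}\label{scheme2}
\int_0^{s_k}\big[(a_kW_k'-G_k)\eta'+\tau^{-1}\bar d_k\bar\eta\big]\,dx
=\int_0^{s_k}\big(G_k'\eta-F_k\bar\eta\big)\,dx+e_k\eta(s_k).
\end{equation}

\emph{Step 3: the energy.} For $k\ge1$ and $w\in H$ define
\[
\Psi_k(p)=a_kp^2-2G_kp,\qquad E_k(w)=K+\int_0^\delta w^2dx+\int_0^l\Psi_k(w')\,dx,
\]
where $K=1+(2/\alpha)\max_k\|G_k\|^2\le C$, and set $E_0=E_1$. Since
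$\Psi_k(p)\ge\alpha p^2/2-2G_k^2/\alpha$, and $\|w\|_H^2\le C(\int_0^\delta w^2dx+\|w'\|^2)$,
we have
\begin{equation}\label{coerc}
1+\|w\|_H^2\le CE_k(w),\qquad E_k(w)-E_{k-1}(w)\le2\omega_k\big(1+\|w\|_H^2\big),
\end{equation}
the second inequality by the definition of $\omega_k$.

We estimate $E_k(W_k)-E_k(W_{k-1})$. On $(0,s_k)$,
\[
\Psi_k(W_k')-\Psi_k(W_{k-1}')=2(a_kW_k'-G_k)\,d_k'-a_k(d_k')^2 .
\]
On $(s_k,l)$ we have $W_k'=0$, and $W_{k-1}'=0$ outside an interval of length at most $L\tau$.
As $-\Psi_k\le G_k^2/\alpha$, this part contributes at most
$L\tau\max G_k^2/\alpha\le C\omega_k$. Finally,
$\int_0^\delta(W_k^2-W_{k-1}^2)\,dx\le2\|W_k\|\,\|d_k\|_k$. Taking $\eta=2d_k$ in
\eqref{scheme2}, we obtain
\begin{multline*}
E_k(W_k)-E_k(W_{k-1})+\alpha\|d_k'\|_k^2+2\tau^{-1}\|\bar d_k\|_k^2\\
\le C\omega_k+2\big(\|G_k'\|+\|W_k\|\big)\|d_k\|_k+2\|F_k\|_k\|\bar d_k\|_k+2|e_k|\,|d_k(s_k)| .
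\end{multline*}
By \eqref{diss}, \eqref{omega} and \eqref{F}, the right side is at most
$C\omega_k+C\sqrt{B_kN_k}$. With $\theta=\min(\alpha,2)/2$, Young's inequality gives
\[
E_k(W_k)-E_k(W_{k-1})+\theta N_k\le CB_k .
\]
In view of \eqref{coerc} and $\tau\le\omega_k$, the numbers $Y_k=E_k(W_k)\ge1$ thus satisfy
\begin{equation}\label{rec}
(1-C\tau)\,Y_k+\theta N_k\le(1+C\omega_k)\,Y_{k-1}.
\end{equation}
Also $Y_0\le C$, because $\|W_0'\|\le\|\phi'\|_{L_2[0,s_0]}$ and $|W_0|\le\max|\phi|$. If
$C\tau\le1/2$, iteration of \eqref{rec} gives $Y_k\le Y_0\exp(2CT+C\sum_j\omega_j)$, which is
bounded by \eqref{omega}. Summing \eqref{rec} over $k$ then bounds $\sum_kN_k$, and
\eqref{energy} follows.
\end{proof}

The estimate passes to the reflected functions $U_k$ on the whole interval $[0,l]$. Define
$z^\tau$ on $D$ as $(\bar U_k-\bar U_{k-1})/\tau$ for $t_{k-1}<t\le t_k$, $x<s_k$, and as zero
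elsewhere.

\begin{corollary}\label{C:bounds}
For small $\tau$ and all $[v]_n\in V_R^n$,
\begin{gather}
\max_k\|U_k\|_H+\|\hat u^\tau_t\|_{L_2(D)}+\|z^\tau\|_{L_2(D)}\le C,\label{Ubound}\\
|\hat u^\tau(x,t)-\hat u^\tau(y,r)|\le C\big(|x-y|^{1/2}+|t-r|^{1/4}\big)
\quad\text{on }\overline D.\label{holder}
\end{gather}
\end{corollary}

\begin{proof}
The bound for $z^\tau$ follows from \eqref{rho} and \eqref{energy}. The map $\pi_k$ sends each
interval $[js_k,(j+1)s_k]$ isometrically onto $[0,s_k]$, so
$\|w\circ\pi_k\|^2\le(1+l/\delta)\|w\|_k^2$. Applied to $W_k$ and $W_k'$, this bounds $\|U_k\|_H$.

A point of $2s_k\mathbb Z$ nearest to $x\in[0,l]$ is $2js_k$ with $0\le j\le l/\delta$, and
likewise for $s_{k-1}$. Hence $|\pi_k-\pi_{k-1}|\le\lambda:=2lL\tau/\delta$. Continue
$W_{k-1}'$ by zero and put $M(y)=\int_{y-\lambda}^{y+\lambda}|W_{k-1}'|\,dx$, so that
$\|M\|\le2\lambda\|W_{k-1}'\|\le C\tau$. Then
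\[
|U_k-U_{k-1}|\le|d_k\circ\pi_k|+|W_{k-1}\circ\pi_k-W_{k-1}\circ\pi_{k-1}|
\le(|d_k|+M)\circ\pi_k .
\]
By \eqref{diss} and \eqref{energy},
\[
\|\hat u_t^\tau\|_{L_2(D)}^2=\sum_{k=1}^n\tau^{-1}\|U_k-U_{k-1}\|^2\le C\sum_{k=1}^n(N_k+\tau)\le C .
\]
This proves \eqref{Ubound}. The bound in $H$ gives \eqref{holder} in the variable $x$. The
function $w=\hat u^\tau(\cdot,t)-\hat u^\tau(\cdot,r)$ satisfies $\|w\|\le C|t-r|^{1/2}$ and
$\|w\|_H\le C$, so \eqref{sup} gives \eqref{holder} in the variable $t$.
\end{proof}

\begin{theorem}\label{T:limit}
Let $[v]_n\in V_R^n$ and $[v]_n\to v=(s,g)$ as $n\to\infty$ along some sequence of integers.
Then the weak solution $u=u(\cdot,\cdot\,;v)$ exists, $\hat u^\tau\to u$ weakly in
$W_2^{1,1}(\Omega)$ and uniformly on $\overline\Omega$, and $\I_n([v]_n)\to\J(v)$.
\end{theorem}

\begin{proof}
By Corollary \ref{C:bounds} and the Arzel\`a--Ascoli theorem, every subsequence has a further
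subsequence along which $\hat u^\tau$ converges to some $u$, uniformly on $\overline D$ and
weakly in $W_2^{1,1}(D)$. By Lemma \ref{L:unique}, it suffices to show that each such $u$ is a
weak solution in $\Omega$ and that $\I_n([v]_n)\to\J(v)$ along the same subsequence.

Clearly $u(\cdot,0)=\phi$ on $[0,s_0]$. By \eqref{holder}, $u^\tau$ and $\bar u^\tau$ also tend
to $u$ uniformly. By \eqref{Ubound}, $u_x^\tau\to u_x$ weakly in $L_2(D)$. By \eqref{lip},
$s^\tau\to s$ uniformly, so the indicator $\mathbf 1^\tau$ of $\{x<s^\tau(t)\}$ tends to
$\mathbf 1_\Omega$ almost everywhere. Next,
\[
z^\tau\to\mathbf 1_\Omega u_t\quad\text{weakly in }L_2(D).
\]
Indeed, $z^\tau$ is bounded in $L_2(D)$, and on a compact subset of $\{x>s(t)\}$ it vanishes
for large $n$. On a compact subset of $\Omega$ it is, for large $n$, the $t$-derivative of the
function equal to $\hat u^\tau(x_i,t)$ for $x_i\le x<x_{i+1}$, which tends to $u$ uniformly.
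Finally, $q^n\to q$ in $L_2[0,T]$, because $(s^n)'\to s'$ uniformly and
\[
\int_0^T|y(s^n(t),t)-y(s(t),t)|^2dt\le\max|s^n-s|\;\|y_x\|_{L_2(D)}^2,\qquad y=\gamma,\chi .
\]

Let $\Phi\in C^1(\mathbb R^2)$. For $t_{k-1}<t\le t_k$ let $\Phi^\tau(\cdot,t)\in S$ interpolate
$\Phi(\cdot,t_k)$ at the nodes. Then $\Phi^\tau$ and $\bar\Phi^\tau$ tend to $\Phi$, and
$\Phi_x^\tau$ tends to $\Phi_x$, in $L_\infty(D)$. Take $\eta=\tau\Phi^\tau(\cdot,t_k)$ in
\eqref{scheme} and sum over $k$. The Steklov averages multiply functions that are constant in
$t$ on each time step, so the result is
\begin{multline*}
\iint_D\Big\{z^\tau\bar\Phi^\tau+\mathbf 1^\tau\big[au_x^\tau\Phi_x^\tau
+(f-bu_x^\tau-c\bar u^\tau)\bar\Phi^\tau\big]\Big\}\,dx\,dt\\
=\int_0^T\big[q^n(t)\Phi^\tau(s^\tau(t),t)-g^n(t)\Phi^\tau(0,t)\big]\,dt .
\end{multline*}
Every term is the product of a weakly and a strongly convergent sequence in $L_2$. In the limit
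we obtain \eqref{weak} for $\Phi$, and by density for all test functions.

Let $\nu^\tau,\mu^\tau$ be the step functions with values $\nu_k,\mu_k$ on $(t_{k-1},t_k]$.
They tend to $\nu,\mu$ in $L_2[0,T]$. Since $u^\tau\to u$ and $s^\tau\to s$ uniformly, and $u$
is continuous on $\overline D$,
\[
\I_n([v]_n)=\beta_0\|u^\tau(0,t)-\nu^\tau\|_{L_2[0,T]}^2
+\beta_1\|u^\tau(s^\tau(t),t)-\mu^\tau\|_{L_2[0,T]}^2\to\J(v).\qedhere
\]
\end{proof}

\begin{corollary}\label{C:exist}
For each $v\in V_R$ the weak solution exists, and $\I_n(\Qn(v))\to\J(v)$.
\end{corollary}

\begin{proof}
By Lemma \ref{L:maps}(b), $\Qn(v)\to v$, and $\Qn(v)\in V_{R+1}^n$ for large $n$. Apply
Theorem \ref{T:limit} with $R+1$ in place of $R$.
\end{proof}

\subsection{Existence of the Optimal Control and Convergence of the Discrete Problems}

\begin{proof}[Proof of Theorem \ref{T:exist}]
The set $V_R$ is compact for uniform convergence, so some minimizing sequence $v_m$ converges
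uniformly to a control $v\in V_R$. By Lemma \ref{L:maps}(b) and Corollary \ref{C:exist} we can
choose $n_1<n_2<\cdots$ such that $[v]_{n_m}=\mathcal Q_{n_m}(v_m)$ lies in $V_{R+1}^{n_m}$, its
interpolant is uniformly within $1/m$ of $v_m$, and its cost is within $1/m$ of $\J(v_m)$. Then
$[v]_{n_m}\to v$, and Theorem \ref{T:limit} gives $\J(v)=\lim\I_{n_m}([v]_{n_m})=\J_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
By Lemma \ref{L:maps}(a), $V_R\ne\emptyset$. For $v\in V_R$, Theorem \ref{T:limit} applied to the
sequence from Lemma \ref{L:recover} gives $\limsup\I_{n*}\le\J(v)$. Hence
$\limsup\I_{n*}\le\J_*$.

Now let $[v]_n$ be as in the statement; such sequences exist, for instance with
$\varepsilon_n=1/n$. By Lemma \ref{L:maps}(a), every subsequence has a further subsequence that
converges in the sense of (i) to some $v_*\in V_R$. Along it, Theorem \ref{T:limit} gives (ii) and
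\[
\J_*\le\J(v_*)=\lim\I_n([v]_n)=\lim\I_{n*}\le\J_* .
\]
Thus $v_*\in V_*$. Every subsequence of $\I_{n*}$ has a further subsequence with limit $\J_*$,
so $\I_{n*}\to\J_*$. If $V_*$ is a single point, the same reasoning gives (i) and (ii) for the
whole sequence.
\end{proof}

\end{document}
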